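\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\RM}{\mathsf{RM}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\vote}{\mathsf{vote}}
\DeclareMathOperator{\im}{im}

\title{A Short Proof of Optimal Soundness for\\ Semi-Sample-Based Reed-Muller Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A semi-sample-based tester for the Reed-Muller code reads a function at random points of a random subspace and checks that some low-degree polynomial fits what it saw. Kelman, Meir, and Zheng (2026) proved that this tester has optimal soundness, and deduced query-optimal low-degree testing against an online adversary. Their proof combines an induction on the dimension, a hyperplane agreement lemma, and the optimal testing theorem of Kaufman and Minzer.

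We give an elementary, self-contained proof that uses none of these, with better constants and a wider range of subspace dimensions. A second moment computation shows that $s$ random queries in a subspace do as well, up to a constant factor, as $s/L$ repetitions of a classical $L$-query test. Over every finite field there is such a test with $L=2^{d+1}$, and $s$ is so much larger than this that the classical self-correction analysis of the test is enough.
\end{abstract}

\section{Introduction}

In Reed-Muller testing, an algorithm queries a function $f:\F^n\to\F$ over a field of size $q$. It should always accept if $f$ has degree at most $d$, and it should often reject if $f$ is \emph{$\eps$-far} from degree $d$, meaning that $f$ disagrees with each such polynomial on at least an $\eps$-fraction of the domain.

There are two generations of soundness proofs for this problem. The first is based on self-correction \cite{BLR,RS,AKKLR,KS}. These proofs are short, but for an $L$-query test the rejection probability they guarantee stops growing at about $1/L^2$. The second generation \cite{BKSSZ,HSS,KM} reaches the optimal bound $\Omega_q(\min\{1,L\eps\})$. Over general fields it uses deep tools: the density Hales-Jewett theorem in \cite{HSS}, and global hypercontractivity in \cite{KM}.

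The tests in all these works query highly structured sets of points. This makes them unsuitable for the \emph{online-erasure model} of Kalemaj, Raskhodnikova, and Varma \cite{KRV}, where an adversary deletes $t$ values of $f$ after every query. Minzer and Zheng \cite{MZ} evaded the adversary by querying random points of a large subspace. Kelman, Meir, and Zheng \cite{KMZ} named such testers \emph{semi-sample-based} and proved that the most natural one has optimal soundness, building on the second generation of proofs. We show that their theorem follows from the first.

\subsection{Main Results}

\paragraph{The tester $\mc{T}_k(s)$.}
Let $\mc{C}_m\subseteq\{\F^m\to\F\}$ denote the $m$-variate version of the code being tested. The tester of \cite{KMZ} has three steps.
\begin{enumerate}
\item Pick a uniformly random $k$-dimensional linear subspace $U\subseteq\F^n$.
\item Query $f$ at $s$ independent uniform points of $U$.
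\item Accept exactly when some member of $\mc{C}_k$ matches $f|_U$ at all of these points.
\end{enumerate}

\paragraph{Reed-Muller Codes.}
We reprove the main theorem of \cite{KMZ} for the same tester and the same number of queries $s=s_k$.

\begin{theorem}[Informal Version of Theorem~\ref{thm:rm}]\label{thm:intro}
Let $k\ge 8d+14$. The tester $\mc{T}_k(s_k)$ accepts every function of degree at most $d$, and rejects every function that is $\eps$-far from degree $d$ with probability at least $\min\{1/5,\ s_k\eps/7\}$.
\end{theorem}

The bound in \cite[Theorem 5.1]{KMZ} is $\min\{1/128,\ s_k\eps/8\}$ for $k\ge 8d+3c_{\mathrm{KM}}+150$, where $c_{\mathrm{KM}}\ge0$ is a constant inherited from \cite{KM}. As in \cite{KMZ}, a suitable choice of $k$ turns Theorem~\ref{thm:intro} into a tester that withstands $t$ online erasures per query and makes $O_{q,d}(1/\eps+\log^d(t/\eps))$ queries (Theorem~\ref{thm:online}).

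\paragraph{Lifted Affine-Invariant Codes.}
The proof also applies to the lifted codes of Guo, Kopparty, and Sudan \cite{GKS}. The resulting Theorem~\ref{thm:lifted} is a variant of \cite[Theorem 5.2]{KMZ} and does not subsume it. In particular, it needs at least $2q^{3j}$ queries when the base code has $j$ variables.

\paragraph{Comparison with \cite{KMZ} and \cite{MZ}.}
The only earlier proof of the theorem that we know is that of \cite{KMZ}. It treats small and large distances separately, and handles the latter by the induction on $n$ of \cite{BKSSZ}. The inductive step glues together polynomials given on many hyperplanes. This takes a hyperplane sampling lemma, the Raz-Safra lemma on nearly transitive graphs \cite{RazSafra}, and finally the theorem of \cite{KM}. Our proof has no induction on $n$ and no gluing, and it uses no testing theorem as a black box.

Like us, Minzer and Zheng \cite{MZ} rely on the Kaufman-Sudan analysis \cite{KS}. They apply it to a constraint supported on the whole sample, and so lose a factor of about $s^2$. We apply it to a much shorter constraint, which appears only in the analysis. The sample need not contain a copy of it.

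\subsection{Technical Overview}

\paragraph{Proof outline.}
Let $\rho(f)$ be the probability that $f$ fails a classical $L$-query test. Ignoring constant factors, the whole proof is the chain
\begin{align*}
\Pr[\mc{T}_k(s)\text{ rejects }f]
&\gtrsim \E_U\min\{1,\ s\cdot\dist(f|_U,\mc{C}_k)\} &&\text{(learn, then test)}\\
&\ge \E_U\min\{1,\ s\rho(f|_U)/L\} &&\text{(union bound)}\\
&\gtrsim \min\{1,\ s\rho(f)/L\} &&\text{(second moment)}\\
&\gtrsim \min\{1,\ s\eps,\ s/L^3\} &&\text{(self-correction).}
\end{align*}
The weakness of self-correction shows up only in the term $s/L^3$. Now $s_k$ exceeds the number of monomials of degree at most $d$ in $k\ge8d$ variables, which is at least $8^d$. So this term is harmless if $L=O(2^d)$, with a constant independent of $q$. Over $\F_2$ we can use the test of \cite{AKKLR}, which takes $d+1$ finite differences. Ordinary differences fail over non-prime fields of characteristic $p$, where they treat $x^p$ as linear. We repair this by twisting each difference with a generator of $\F^*$.

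\paragraph{Sources of the ingredients.}
The learn-then-test argument (Lemma~\ref{lem:learn}) goes back to \cite{GGR} and appears as \cite[Lemma 4.2]{KMZ}. The self-correction argument (Lemma~\ref{lem:ks}) is that of \cite{KS}, with a last step from \cite{AKKLR}. Second moment bounds for random subspaces (Lemma~\ref{lem:sampling}) are standard; see for example \cite{IKW,DM}. The statement that $f|_U$ is far from the code is a form of robust testing, studied for lifted codes in \cite{GHS}, and turning a structured test into a sampling one is in the spirit of \cite{GR}. Low-degree tests with fewer than $2^{d+1}$ queries are known when $q$ is large relative to $d$ \cite{FS} and when $d$ is large relative to $q$ \cite{RZS}. Our contribution is the reduction above, together with the twisted test, which covers all fields at once and which we have not seen elsewhere.

\section{Preliminaries}

\paragraph{Notation.}
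The field $\F$ has size $q$ and characteristic $p$. We identify a function on $\F^m$ with the unique polynomial of individual degrees at most $q-1$ that computes it, and set $\deg 0=-\infty$. We write $\dist$ for relative Hamming distance and $\delta(\mc{C})$ for the relative minimum distance of a code $\mc{C}$. The restriction $f|_U$ to a $k$-dimensional subspace is viewed as a function on $\F^k$ through a basis of $U$. The choice of basis never matters.

\paragraph{The Reed-Muller Code.}
Let $\RM[m,q,d]$ be the space of functions $\F^m\to\F$ of degree at most $d$, and put $\delta_0=q^{-d/(q-1)}$. Since $q\le 2^{q-1}$, we have $\delta_0\ge2^{-d}$.

\begin{fact}\label{fact:rm}
$\delta(\RM[k,q,d])\ge\delta_0$ and $\binom kd\le\dim\RM[k,q,d]\le\binom{k+d}d$.
\end{fact}

Both parts are classical, and the second is a count of monomials. For the first, the Schwartz-Zippel induction shows that a function with lexicographically leading monomial $x^\alpha$ is nonzero with probability at least $\prod_i(1-\alpha_i/q)$, and $1-u/q\ge q^{-u/(q-1)}$ on $[0,q-1]$ by convexity.

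\paragraph{Pattern Tests.}
Our classical tests are a version of the single-orbit tests of \cite{KS}.

\begin{definition}\label{def:pattern}
An \emph{$(r,L)$-pattern test}, where $r,L\ge2$, consists of pairwise linearly independent vectors $a_0,\dots,a_{L-1}\in\F^r$ with $a_0=(1,0,\dots,0)$, and a linear subspace $V\subseteq\F^L$ with no vector of Hamming weight one. A function $f:\F^m\to\F$ \emph{passes at} a linear map $T:\F^r\to\F^m$ if
\[
\big(f(Ta_0),\dots,f(Ta_{L-1})\big)\in V.
\]
We write $\rho(f)$ for the probability that $f$ fails at a uniformly random linear map $T$, which need not be injective. The \emph{codes of the test} are $\mc{C}_m=\{f:\F^m\to\F \mid \rho(f)=0\}$.
\end{definition}

These codes are linear, and $f\in\mc{C}_n$ implies $f|_U\in\mc{C}_k$. Hence $\mc{T}_k(s)$ always accepts members of $\mc{C}_n$. For uniform $T$, the points $Ta_i$ are uniform and pairwise independent. A function $h:\F^k\to\F$ can fail at $T$ only if it differs from its nearest codeword at one of these points, so
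\begin{equation}\label{eq:union}
\rho(h)\le L\cdot\dist(h,\mc{C}_k).
\end{equation}

\paragraph{Sample-Based Testing.}
The next lemma describes what the tester does once $U$ is fixed.

\begin{lemma}\label{lem:learn}
Let $\mc{C}\subseteq\{\F^k\to\F\}$ be a nonzero linear code, let $s\ge100\ln|\mc{C}|/\delta(\mc{C})$, and let $\Delta=\dist(h,\mc{C})$. With probability at least $\frac9{10}\cdot\frac{s\Delta}{2+s\Delta}$, no codeword matches $h$ at $s$ independent uniform points.
\end{lemma}
\begin{proof}
The probability that some nonzero codeword vanishes on the first $\lfloor s/2\rfloor\ge s/3$ points is at most $|\mc{C}|e^{-\delta(\mc{C})s/3}\le1/10$. If none does, then at most one codeword matches $h$ on these points. It matches $h$ on the remaining points with probability at most $e^{-s\Delta/2}\le2/(2+s\Delta)$.
\end{proof}

\section{The Simulation Lemma}

Fix an $(r,L)$-pattern test with nonzero codes $\mc{C}_m$, and dimensions $n\ge k\ge2r+2$. The main lemma of this section compares $\mc{T}_k(s)$ with $s/L$ repetitions of the pattern test.

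\begin{lemma}[Simulation]\label{lem:sim}
If $100\ln|\mc{C}_k|/\delta(\mc{C}_k)\le s\le Lq^{k-2r}$, then every $f:\F^n\to\F$ satisfies
\[
\Pr[\mc{T}_k(s)\text{ rejects }f]\ge\frac15\min\Big\{1,\ \frac{s\rho(f)}L\Big\}.
\]
\end{lemma}

\subsection{The Sampling Lemma}

We first show that a random subspace contains about its share of the failures of $f$.

\begin{lemma}[Sampling]\label{lem:sampling}
Let $X=\rho(f|_U)$ for a uniformly random $k$-dimensional subspace $U\subseteq\F^n$. Then
\[
\E X\ge\tfrac9{10}\rho(f)\qquad\text{and}\qquad\E X^2\le(\E X)^2+q^{2r-k}\,\E X.
\]
\end{lemma}
\begin{proof}
Let $B$ be the set of linear maps $T:\F^r\to\F^n$ at which $f$ fails. Then $|B|=\rho(f)q^{nr}$, and $q^{kr}X$ counts the $T\in B$ with $\im T\subseteq U$. A fixed subspace of dimension $j\le k$ lies in $U$ with probability
\[
\pi_j=\prod_{i=0}^{j-1}\frac{q^k-q^i}{q^n-q^i}.
\]
For $j\le r$ we have $\pi_j\ge\pi_r\ge q^{(k-n)r}(1-q^{r-k})$. Since $k-r\ge4$, the first bound follows.

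Next, $q^{2kr}X^2$ counts the pairs $T,T'\in B$ with both images in $U$. The factors defining $\pi_j$ are non-increasing in $i$, so $\pi_{j+j'}\le\pi_j\pi_{j'}$. Hence the pairs with $\im T\cap\im T'=\{0\}$ contribute at most $(\E X)^2$ to $\E X^2$. In any other pair, $T'v\in\im T$ for some nonzero $v\in\F^r$. For fixed $U$ and $T$, a union bound over $v$ shows that at most a $q^r\cdot q^{r-k}$ fraction of the maps $T':\F^r\to U$ have this property. So these pairs contribute at most $q^{2r-k}X$ to $X^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sim}}

We may assume $\rho(f)>0$. Put $Y=s\rho(f|_U)/L$ and $\mu=\E Y$. Lemma~\ref{lem:sampling} and the upper bound on $s$ give $\mu\ge\frac9{10}s\rho(f)/L$ and $\E Y^2\le\mu^2+\mu$. By \eqref{eq:union}, $s\cdot\dist(f|_U,\mc{C}_k)\ge Y$. Applying Lemma~\ref{lem:learn} inside $U$ and then the Cauchy-Schwarz inequality, we get
\[
\Pr[\mc{T}_k(s)\text{ rejects }f]
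\ge\frac9{10}\,\E\Big[\frac Y{2+Y}\Big]
\ge\frac9{10}\cdot\frac{\mu^2}{\E[Y(2+Y)]}
\ge\frac9{10}\cdot\frac\mu{3+\mu}
\ge\frac9{40}\min\{1,\mu\}.
\]
The lemma follows because $\frac9{40}\cdot\frac9{10}>\frac15$. \qed

\section{Two Lemmas on Pattern Tests}

To use the Simulation Lemma we need a lower bound on $\rho(f)$ and a short pattern test for low degree.

\begin{lemma}[after \cite{KS,AKKLR}]\label{lem:ks}
For any $(r,L)$-pattern test, if $f$ is $\eps$-far from $\mc{C}_n$ then
\[
\rho(f)\ge\min\Big\{\frac{3L\eps}4,\ \frac1{2L^2}\Big\}.
\]
\end{lemma}

\begin{lemma}\label{lem:pattern}
For every $q$ and $d\ge0$ there is a $(d+2,\,2^{d+1})$-pattern test whose codes are $\RM[m,q,d]$.
\end{lemma}

\subsection{Self-Correction: Proof of Lemma~\ref{lem:ks}}

Suppose that $\rho:=\rho(f)<1/(2L^2)$. Since $(1,0,\dots,0)\notin V$, there are scalars $\lambda_j$ such that $w_0=\sum_{j\ge1}\lambda_jw_j$ for all $w\in V$. Define
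\[
\vote(T)=\sum_{j\ge1}\lambda_jf(Ta_j),
\]
so that $\vote(T)=f(Ta_0)$ whenever $f$ passes at $T$. Let $T_x$ be a uniformly random linear map subject to $T_xa_0=x$, and let $g(x)$ be a most likely value of $\vote(T_x)$.

We use bilinear maps $M(u,v)=\sum_{b,c=1}^ru_bv_c\,m_{bc}$, given by $r\times r$ arrays of vectors $m_{bc}\in\F^n$. Note that each $a_i$ with $i\ge1$ has a nonzero coordinate other than the first.

\paragraph{Step 1: the votes at every point are nearly unanimous.}
Fix $x$, set $m_{11}=x$, and choose the other entries independently and uniformly. Then $M(\cdot,a_0)$ and $M(a_0,\cdot)$ are independent copies of $T_x$. Each of the $2(L-1)$ linear maps $M(a_i,\cdot)$ and $M(\cdot,a_i)$ with $i\ge1$ is uniform. If $f$ passes at all of them, then
\[
\vote(M(\cdot,a_0))=\sum_{i,j\ge1}\lambda_i\lambda_jf(M(a_i,a_j))=\vote(M(a_0,\cdot)).
\]
Two independent votes agree with probability at most that of the most likely value. Therefore $\Pr[\vote(T_x)\ne g(x)]\le2(L-1)\rho$.

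\paragraph{Step 2: $g$ is a codeword.}
Fix any linear map $T$. Set the first column of the array so that $M(\cdot,a_0)=T$, and choose the other entries independently and uniformly. For each $i\ge0$ the map $M(a_i,\cdot)$ is distributed as $T_x$ with $x=Ta_i$, and for each $j\ge1$ the map $M(\cdot,a_j)$ is uniform. Since $L\cdot2(L-1)\rho+(L-1)\rho<1$, there is an $M$ such that $\vote(M(a_i,\cdot))=g(Ta_i)$ for all $i\ge0$ and $f$ passes at $M(\cdot,a_j)$ for all $j\ge1$. For this $M$,
\[
\big(g(Ta_i)\big)_i=\sum_{j\ge1}\lambda_j\big(f(M(a_i,a_j))\big)_i\in V.
\]
Thus $g$ passes at every $T$, that is, $g\in\mc{C}_n$.

\paragraph{Step 3: counting failures.}
Let $\eta=\dist(f,g)$, so $\eta\ge\eps$ by Step 2. If $f(x)\ne g(x)$, then $f$ fails at $T_x$ with probability at least $1/2$. Hence $\eta\le2\rho<1/L^2$. As $V$ has no vector of weight one, $f$ fails at $T$ whenever it differs from $g$ at exactly one of the points $Ta_i$. By pairwise independence,
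\[
\rho\ge L\big(\eta-(L-1)\eta^2\big)\ge L\eta\Big(1-\frac{L-1}{L^2}\Big)\ge\frac{3L\eps}4.
\]
This proves the lemma. \qed

\subsection{Twisted Differences: Proof of Lemma~\ref{lem:pattern}}

Let $\omega$ generate the multiplicative group $\F^*$. For $j\ge0$ and $y\in\F^m$, define
\[
(D_{j,y}f)(x)=f(\omega x+y)-\omega^jf(x).
\]

\begin{claim}\label{clm:twist}
$\deg f\le j$ if and only if $\deg D_{j,y}f<j$ for every $y$.
\end{claim}
\begin{proof}
If $\deg f\le j$, then the terms of degree $j$ cancel in $D_{j,y}f$.

Conversely, suppose that every $D_{j,y}f$ has degree less than $j$, but $f$ contains a monomial $x^\alpha$ of degree $|\alpha|>j$, say with $\alpha_1\ge1$. The operator $D_{j,0}$ multiplies the coefficient of $x^\alpha$ by $\omega^{|\alpha|}-\omega^j$, which must therefore vanish. So $q-1$ divides $|\alpha|-j$, and
\[
\alpha_2+\dots+\alpha_m\ge|\alpha|-(q-1)\ge j.
\]
On the other hand, $D_{j,y}f-D_{j,0}f=f(\omega x+y)-f(\omega x)$ has degree less than $j$. Take $y=(c,0,\dots,0)$, rescale $x$, and set $x_1=0$. This shows that
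\[
f(c,x_2,\dots,x_m)-f(0,x_2,\dots,x_m)
\]
has degree less than $j$ for every $c\in\F$. But its coefficient of $x_2^{\alpha_2}\cdots x_m^{\alpha_m}$ is a polynomial in $c$ of degree at most $q-1$ that contains $c^{\alpha_1}$. It is thus nonzero for some $c$, a contradiction.
\end{proof}

Apply the claim for $j=d,d-1,\dots,0$. We find that $\deg f\le d$ if and only if, for all $x,y_0,\dots,y_d$,
\begin{equation}\label{eq:constraint}
0=(D_{0,y_0}\cdots D_{d,y_d}f)(x)
=\sum_{I\subseteq\{0,\dots,d\}}\Big(\prod_{i\notin I}(-\omega^i)\Big)\,
f\Big(\omega^{|I|}x+\sum_{i\in I}\omega^{|\{i'\in I\,:\,i'>i\}|}\,y_i\Big).
\end{equation}
Let $T$ be the matrix with columns $x,y_0,\dots,y_d$. The point indexed by $I$ is $Ta_I$ for a fixed vector $a_I\in\F^{d+2}$, and $a_\emptyset=(1,0,\dots,0)$. These $2^{d+1}$ vectors have distinct nonempty supports, so they are pairwise linearly independent. All coefficients in \eqref{eq:constraint} are nonzero, so the hyperplane $V$ that they define has no vector of weight one. This is the required pattern test. \qed

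\section{Semi-Sample-Based Testers}

We now state the main theorem in full. It contains \cite[Theorem 5.1]{KMZ}.

\begin{theorem}\label{thm:rm}
Let $n\ge k\ge8d+14$, let $\delta_0=q^{-d/(q-1)}$, and set
\[
s_k=\left\lceil\frac{100\ln|\RM[k,q,d]|}{\delta_0}\right\rceil+1.
\]
On input $f:\F^n\to\F$, the tester $\mc{T}_k(s_k)$ for $\RM[n,q,d]$ has these guarantees.
\begin{itemize}
\item Completeness: every $f\in\RM[n,q,d]$ is accepted with probability $1$.
\item Soundness: every $f$ that is $\eps$-far from $\RM[n,q,d]$ is rejected with probability at least $\min\{1/5,\ s_k\eps/7\}$.
\item Query complexity: $s_k\le103\,q^{t_{q,d}}\big(\frac{e(d+k)}k\big)^k$, where $t_{q,d}=\big\lceil\frac{d+1}{q-q/p}\big\rceil+1$.
\end{itemize}
\end{theorem}

For lifted codes, let $\mc{B}\subsetneq\{\F^j\to\F\}$ be a nonzero linear code that is closed under composition with all affine maps $\F^j\to\F^j$. Its lift $\mc{C}_m$ consists of the functions on $\F^m$ whose restriction to each $j$-dimensional affine subspace lies in $\mc{B}$.

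\begin{theorem}\label{thm:lifted}
Let $n\ge k\ge2j+4$ and $\max\{2q^{3j},\ 100\ln|\mc{C}_k|/\delta(\mc{C}_k)\}\le s\le q^{k-j-2}$. Then $\mc{T}_k(s)$ accepts every member of the lift $\mc{C}_n$, and rejects every function that is $\eps$-far from it with probability at least $\min\{1/5,\ s\eps/7\}$.
\end{theorem}

\subsection{Reed-Muller Codes: Proof of Theorem~\ref{thm:rm}}

Completeness holds because restriction does not increase degree. Let $N=\dim\RM[k,q,d]$. Since $N\ln q/\delta_0\ge\ln2$, Fact~\ref{fact:rm} gives
\begin{equation}\label{eq:sk}
s_k\le\frac{103N\ln q}{\delta_0}\le103\ln q\cdot q^{d/(q-1)}\binom{k+d}d.
\end{equation}
The query bound follows from $\ln q\le q$, $\frac d{q-1}\le t_{q,d}-1$, and $\binom{k+d}k\le(e(d+k)/k)^k$.

For soundness, take the pattern test of Lemma~\ref{lem:pattern}, so $r=d+2$ and $L=2^{d+1}$. We check that $2L^3\le s_k\le Lq^{k-2r}$. Since $k\ge8d$, we have $N\ge\binom kd\ge8^d$, and so $s_k\ge16\cdot8^d=2L^3$. In the other direction, the binomial theorem gives $\binom{k+d}d(\frac18)^d(\frac78)^k\le1$, and hence $\binom{k+d}d\le2^{3d+k/4}$. Substituting this, $\ln q\le q/2$, and $q^{1/(q-1)}\le2$ into \eqref{eq:sk} yields
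\begin{equation}\label{eq:small}
s_k\le q\cdot2^{4d+6+k/4}\le Lq^{3d+6+k/4}\le Lq^{k-2r},
\end{equation}
where the last step uses $3k/4\ge5d+10$. Lemmas~\ref{lem:sim} and~\ref{lem:ks} now show that, with $s=s_k$,
\begin{equation}\label{eq:final}
\Pr[\mc{T}_k(s)\text{ rejects }f]\ge\frac15\min\Big\{1,\ \frac{3s\eps}4,\ \frac s{2L^3}\Big\}\ge\min\Big\{\frac15,\ \frac{s\eps}7\Big\}.
\end{equation}
This proves the theorem. \qed

\subsection{Lifted Affine-Invariant Codes: Proof of Theorem~\ref{thm:lifted}}

Take $V=\mc{B}$ and the vectors $a_u=(1,u)$ for $u\in\F^j$. The code $\mc{B}$ has no word of weight one, since the translates of such a word span all functions. So this is a $(j+1,q^j)$-pattern test. It checks that $f\circ A\in\mc{B}$ for a random affine map $A:\F^j\to\F^m$. For $m\ge j$ its codes are the lifts of $\mc{B}$, because every such $A$ maps into a $j$-dimensional affine subspace and $\mc{B}$ is affine-invariant. They are nonzero, as they contain the constants. The hypotheses are those of Lemma~\ref{lem:sim} together with $s\ge2L^3$, so \eqref{eq:final} holds again. \qed

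\section{Application to Testing with an Online Adversary}

A $t$-online adversary sees each query after it is made, and may have altered up to $it$ values of $f$ once $i$ queries have been answered \cite{KRV,BKMR}. An erasure adversary replaces values by $\perp$, while a corruption adversary replaces them by arbitrary field elements. The following deduction from Theorem~\ref{thm:rm} is the one in \cite[Section 6.2]{KMZ}, with explicit constants.

\begin{theorem}\label{thm:online}
Let $d,t\ge1$ and $\eps\in(0,1)$, and put $Q_k=11s_k+14/\eps$. Suppose that $6tQ_k^2\le q^k$ for some $k$ with $8d+14\le k\le n$. Then $\RM[n,q,d]$ has an $\eps$-tester that errs with probability at most $1/3$ against every $t$-online erasure or corruption adversary, and has one-sided error in the case of erasures. For an absolute constant $C$, its query complexity is at most
\[
\frac{14}\eps+\ln q\cdot\left(C\Big(1+\frac{\log_q(t/\eps)}d\Big)\right)^d.
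\]
\end{theorem}
\begin{proof}
Take the least such $k$. Run $\mc{T}_k(s_k)$ independently $\lceil10+14/(s_k\eps)\rceil$ times, for a total of at most $Q_k$ queries. Reject if no erasure is seen and some run rejects. Without an adversary, Theorem~\ref{thm:rm} shows that codewords are always accepted and that an $\eps$-far function is accepted with probability at most $e^{-2}<1/6$. Given the past and the current subspace, each query is uniform among $q^k$ points, of which at most $tQ_k$ have been altered. So the tester sees an altered value with probability at most $tQ_k^2/q^k\le1/6$. This proves the error bounds.

By \eqref{eq:small} we have $s_k\le q^{4d+7+k/4}$ for every $k\ge 8d+14$. As $Q_k\le25s_k/\eps$, this gives $6tQ_k^2\le(t/\eps^2)\,q^{8d+26+k/2}$. The least admissible $k$ is therefore at most $16d+53+2\log_q(t/\eps^2)$. The query bound follows from \eqref{eq:sk} and $\binom{k+d}d\le(e(k+d)/d)^d$.
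\end{proof}

\begin{remark}
In \cite[Theorem 6.4]{KMZ} the range of $t$ is written as $t\le\eps^2q^{n-O(d)}$. The proof there needs $tQ_k^2/q^k$ to be a small constant, which is the hypothesis we state. With $k=n$ it allows $t$ up to $\Omega_{q,d}(q^n\min\{\eps^2,n^{-2d}\})$. Some factor that decays with $n$ is unavoidable: if $t=\Omega(q^n)$, then the whole input can be erased after $O(1)$ queries, whereas the number of queries needed grows with $t$ \cite{KRV,BKMR,KMZ}.
\end{remark}

\section{Further Directions}

\begin{itemize}
\item Lifted codes: the requirement $s\ge2q^{3j}$ in Theorem~\ref{thm:lifted} comes from using a whole affine subspace as the pattern. Does every lifted code have a pattern test short enough to make this requirement unnecessary?
\item The standard subspace test: our argument uses the room between dimensions $r$ and $k$, so it says nothing about the test in the smallest possible dimension, which is the subject of \cite{HSS,KM}. It would be interesting to have a comparably short proof for that test.
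\end{itemize}

\end{document}
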